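\documentclass[12pt]{article}

\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CL}[1]{\left\lceil #1 \right\rceil}
\newcommand{\FL}[1]{\left\lfloor #1 \right\rfloor}

\title{Graphs Whose Distinguishing and\\ List-Distinguishing Numbers Differ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A vertex coloring of a graph $G$ is {\it distinguishing} if no automorphism other than the identity preserves it.
The {\it distinguishing number} $D(G)$ is the least number of colors in such a coloring.
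The {\it list-distinguishing number} $D_\ell(G)$ is the least $k$ such that a distinguishing coloring can be chosen from any lists of size $k$.
Ferrara, Flesch, and Gethner asked whether these numbers ever differ, and Lei, Wang, and Zhao recently proved that they agree on finite graphs.
We show that they can differ on infinite graphs: for every $k\ge2$ there is a connected bipartite graph of order $2^{\aleph_0}$ with $D(G)=k$ and $D_\ell(G)=k+1$.
The same holds for edge colorings, which disproves a conjecture of Kwa\'sny and Stawiski.
Both examples come from a permutation group on a countable set that has distinguishing number two and infinite list-distinguishing number.
We also prove a conjecture of Ferrara, F\"uredi, Jahanbekam, and Wenger on multinomial coefficients, by way of an extension of Br\`egman's inequality.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a group of permutations of a set $X$.
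A coloring of $X$ is {\it distinguishing} if the identity is the only element of $\Gamma$ that preserves it, and the {\it distinguishing number} $D(\Gamma)$ is the least number of colors in a distinguishing coloring.
When $\Gamma$ is the automorphism group of a graph $G$, we write $D(G)$ for the action on vertices.
For the action on edges we write $D'(G)$, which is the {\it distinguishing index} of Kalinowski and Pil\'sniak~\cite{KP}.

Distinguishing colorings appear in the work of Babai~\cite{Babai77} on infinite trees of arbitrary cardinality.
Their systematic study began with Albertson and Collins~\cite{AC}, and Tymoczko~\cite{Tym} formulated the problem for group actions.
Infinite graphs have remained a central part of the subject; see~\cite{IKT} and Babai's proof of the Infinite Motion Conjecture~\cite{Babai22}.

Now suppose that each $x\in X$ has a list $L(x)$ of permitted colors.
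An {\it $L$-coloring} chooses a color from $L(x)$ for every $x$.
The {\it list-distinguishing number} $D_\ell(\Gamma)$ is the least cardinal $k$ such that a distinguishing $L$-coloring exists whenever all lists have size at least $k$.
The parameters $D_\ell(G)$ and $D'_\ell(G)$ are defined accordingly.
Identical lists show that $D\le D_\ell$.
For proper colorings the corresponding gap can be arbitrarily large~\cite{ERT}.
When they introduced $D_\ell$, Ferrara, Flesch, and Gethner~\cite{FFG} asked whether there is any gap at all.

\begin{question}[\cite{FFG}]\label{q:FFG}
Does some graph $G$ satisfy $D(G)<D_\ell(G)$?
\end{question}

Equality was proved for graphs with dihedral automorphism groups~\cite{FFG}, for finite forests~\cite{FGHSW}, for finite interval graphs~\cite{IW}, and for most Cartesian products of two large cliques~\cite{FFJW}.
Kwa\'sny and Stawiski conjectured equality for edge colorings, explicitly including infinite graphs.

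\begin{conjecture}[\cite{KS}]\label{conj:KS}
Every connected graph $G$, finite or infinite, satisfies $D'_\ell(G)=D'(G)$.
\end{conjecture}

Recently Lei, Wang, and Zhao~\cite{LWZ} proved both equalities for all finite graphs.
They extended them to several classes of infinite graphs, among them the countable graphs with countable automorphism groups.
They also showed that the gap is at most one for connected locally finite graphs.
To our knowledge, no graph with a gap was known for either parameter.
We construct such graphs here, so the answer to Question~\ref{q:FFG} changes when infinite graphs are allowed, and Conjecture~\ref{conj:KS} is false.

\section{Results}

We write $[n]=\{1,\dots,n\}$ and $\cc=2^{\aleph_0}$.
The finite case of Question~\ref{q:FFG} is settled by the following theorem, which we state for comparison.

\begin{theorem}[Lei, Wang, and Zhao~\cite{LWZ}]\label{thm:LWZ}
Let $\Gamma$ be a group of permutations of $X$ that has only finite orbits and is closed in the topology of pointwise convergence.
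For every coloring $f:X\to[k]$ and every assignment $L$ of lists of size $k$, there is an $L$-coloring whose stabilizer lies in a conjugate of the stabilizer of $f$.
In particular, $D_\ell(\Gamma)=D(\Gamma)$ whenever $D(\Gamma)$ is finite.
\end{theorem}

The main theorem of this paper shows that neither equality holds for all graphs.

\begin{theorem}\label{thm:main}
For every integer $k\ge2$ there are connected bipartite graphs $G$ and $H$, each with $\cc$ vertices, such that
$$D(G)=D'(H)=k\qquad\text{and}\qquad D_\ell(G)=D'_\ell(H)=k+1.$$
\end{theorem}

The proof takes place in ZFC.
When $k=2$, the only lists needed for the lower bound are $\{1,2\}$, $\{1,3\}$, and $\{2,3\}$.
We deduce Theorem~\ref{thm:main} from a result about group actions, where the gap is as large as a countable set permits.
It shows that without the hypothesis that $\Gamma$ is closed, Theorem~\ref{thm:LWZ} cannot be repaired by any finite increase in the list size.

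\begin{theorem}\label{thm:group}
There is a group $\Gamma$ of permutations of a countable set, with $|\Gamma|=\cc$ and with all orbits finite, such that
$$D(\Gamma)=2\qquad\text{and}\qquad D_\ell(\Gamma)=\aleph_0.$$
\end{theorem}

Ferrara, F\"uredi, Jahanbekam, and Wenger~\cite{FFJW} ended their study of products of cliques with two conjectures.
The first, that $D_\ell(K_n\Box K_m)=D(K_n\Box K_m)$, follows from Theorem~\ref{thm:LWZ}.
The second bounds the number of $L$-colorings that use a given multiset of colors, and we prove it as well.

\begin{theorem}\label{thm:multi}
If $L(1),\dots,L(n)$ are sets of size $k$, then every coefficient of the polynomial $\prod_{v=1}^n\sum_{a\in L(v)}z_a$ is at most the balanced $k$-multinomial coefficient
$$M(n,k)=\binom{n}{\CL{n/k},\dots,\FL{n/k}}.$$
\end{theorem}

The case $k=2$ is proved in~\cite{FFJW}, together with a bound of order $k^{n+1}n^{-1/4}$ for $k\ge 3$.
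Kaul, Mudrock, and Straub~\cite{KMS} showed that identical lists minimize the number of monomials in the same polynomial.
The proof of Theorem~\ref{thm:multi} is independent of the rest of the paper and appears in Appendix~\ref{sec:App}.

The plan for Theorem~\ref{thm:group} is as follows.
We split a countable set into two sides and use the lists of Erd\H os, Rubin, and Taylor~\cite{ERT} for complete bipartite graphs, so that every $L$-coloring uses some color often on both sides.
For each such coloring we choose an involution that preserves it and moves some points across.
The difficulty is to make these $\cc$ choices so that no nontrivial product of the involutions preserves the sides.
We first handle one product on a finite set.
We then choose the involutions by transfinite recursion, much as generators are chosen in constructions of free cofinitary groups (see~\cite{Kas}).

A {\it word} is a nonempty finite sequence of letters in which no two consecutive letters are equal.
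Its length is denoted $|w|$.
For a word $w=i_1\cdots i_j$ on the letters $[t]$ and a tuple of permutations $g=(g_1,\dots,g_t)$, we write $w(g)=g_{i_1}\cdots g_{i_j}$, where the rightmost factor acts first.

\begin{lemma}\label{lem:partitions}
For all positive integers $t$, $m$, and $d$, there are an integer $n\ge d$ and partitions $\PP_1,\dots,\PP_t$ of $[n]$ into parts of size $d$ with the following property.
Let $i_1\cdots i_j$ be a word on $[t]$ with $j\le m$, and let $x_0,\dots,x_j\in[n]$.
If $x_{s-1}$ and $x_s$ are distinct points in the same part of $\PP_{i_s}$ for every $s\in[j]$, then $x_j\ne x_0$.
\end{lemma}

\begin{proof}
Let $F$ be the free product of cyclic groups $C_1,\dots,C_t$ of order $d$.
Consider the products $c_1\cdots c_j$ in which $i_1\cdots i_j$ is a word with $j\le m$ and $c_s\in C_{i_s}\setminus\{1\}$ for all $s$.
There are finitely many, and none is the identity of $F$.
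A free product of finite groups is residually finite~\cite{Gru}, so $F$ has a finite quotient $Q$ in which none of these products becomes trivial.
In particular, each $C_i$ embeds in $Q$.
Identify $Q$ with $[n]$, and let $\PP_i$ consist of the left cosets of $C_i$.
For a sequence as in the statement, $x_0^{-1}x_j$ is the image of one of the products above, so $x_j\neq x_0$.
\end{proof}

Let $B_n=[n]\times\{0,1\}$, and call $[n]\times\{e\}$ {\it side $e$} of $B_n$.
A {\it switch} is a transposition of two points on opposite sides, so $B_n$ has $n^2$ switches.
A coloring of $B_n$ is {\it $r$-mixed} if it uses at most $r$ colors and some color appears at least $n/r$ times on each side.

Given a coloring $\psi$ of $B_n$ and a partition $\PP$ of $[n]$, define a permutation $\mu(\psi,\PP)$ of $B_n$ as follows.
For each part $P\in\PP$, each side $e$, and each color, list the points of that color in $P\times\{e\}$ in increasing order.
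Exchange the first with the second, the third with the fourth, and so on, fixing the last point if their number is odd.
This permutation is its own inverse, and it preserves both $\psi$ and the sides.
If $\psi$ uses at most $r$ colors, then it fixes at most $r$ points of each set $P\times\{e\}$.

The next lemma says that conjugating one of these permutations by a suitable switch stops a given word from preserving the sides.
The partitions are chosen before the colorings.

\begin{lemma}\label{lem:block}
Let $w$ be a word on $[t]$ that contains the letter $t$, and let $r$ be a positive integer.
There are $n\ge r$ and partitions $\PP_1,\dots,\PP_t$ of $[n]$ for which the following holds.
If $\psi_1,\dots,\psi_t$ are $r$-mixed colorings of $B_n$ and $\mu_i=\mu(\psi_i,\PP_i)$, then there is a switch $\tau$ preserving $\psi_t$ such that
$$w(\mu_1,\dots,\mu_{t-1},\tau\mu_t\tau)$$
maps some point of side $0$ to side $1$.
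\end{lemma}

\begin{proof}
Let $m=|w|+1$, choose $d>m^2t^mr^2$, and take $n$ and $\PP_1,\dots,\PP_t$ from Lemma~\ref{lem:partitions}.
Given the colorings, write $\mu=(\mu_1,\dots,\mu_t)$.
Call a point of $B_n$ {\it bad} if it is fixed by $u(\mu)$ for some word $u$ with $|u|\le m$.

We first count the bad points.
Suppose that $|u|\le m$ and that $u(\mu)$ fixes $z$, and apply the factors of $u(\mu)$ to $z$ one at a time.
By Lemma~\ref{lem:partitions}, some factor fixes the point to which it is applied.
Each $\mu_i$ permutes each side and has at most $rn/d$ fixed points there.
Hence $u(\mu)$ fixes at most $mrn/d$ points on each side.
There are at most $mt^m$ choices of $u$, so the number of bad points on each side is at most
$$\frac{m^2t^mrn}{d}<\frac nr.$$

Since $\psi_t$ is $r$-mixed, there are points $x$ on side $0$ and $y$ on side $1$, neither of them bad, with $\psi_t(x)=\psi_t(y)$.
Let $\tau$ exchange $x$ and $y$, and put $\nu=\tau\mu_t\tau$.
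The set $S=\{x,\mu_tx,y,\mu_ty\}$ has four elements.
The permutation $\nu$ exchanges $\mu_tx$ with $y$, exchanges $\mu_ty$ with $x$, and agrees with $\mu_t$ outside $S$.

Let $z\in S$, and let $u$ be a word with $|u|<|w|$ whose rightmost letter is not $t$.
We claim that $u(\mu)z\notin S$.
Otherwise, as $u(\mu)$ preserves the sides, one of $x$ and $y$ is fixed by $\mu_t^a\,u(\mu)\,\mu_t^b$ for some $a,b\in\{0,1\}$.
In the sequence $t^aut^b$ the only possible cancellation is of two letters $t$ at the left end, and the rightmost letter of $u$ survives it.
What remains is a word of length at most $m$.
This makes $x$ or $y$ bad, so the claim holds.

Now let $g=(\mu_1,\dots,\mu_{t-1},\nu)$.
Apply the claim to the suffixes of $u$.
When the factors of $u(g)$ are applied to $z$ in turn, the factor $\nu$ is never applied to a point of $S$.
Therefore
\begin{equation}\label{eq:agree}
u(g)z=u(\mu)z
\end{equation}
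for all $u$ and $z$ as in the claim.
This also holds when $u$ is empty.

Finally, split $w$ at an occurrence of $t$ as $w=utv$, where $u$ and $v$ may be empty, and let $\bar v$ be the reverse of $v$.
Neither $u$ nor $\bar v$ has $t$ as its rightmost letter.
Also $\bar v(g)=v(g)^{-1}$, because each entry of $g$ is its own inverse.
By~\eqref{eq:agree}, the point $p=\bar v(g)\mu_tx$ lies on side $0$, while
$$w(g)p=u(g)\,\nu\,\mu_tx=u(g)y=u(\mu)y$$
lies on side $1$.
\end{proof}

To treat $\cc$ words on a countable set, we use the classical construction of an independent family of functions (see~\cite{EK}).
Let $\Xi=\{0,1\}^{\NN}$.

\begin{lemma}\label{lem:independent}
For every finite nonempty set $\Sigma$ there are a countable set $Y$ and functions $f_\xi:Y\to\Sigma$, for $\xi\in\Xi$, with the following property.
For any distinct $\xi_1,\dots,\xi_s\in\Xi$ and any $\sigma_1,\dots,\sigma_s\in\Sigma$, some $y\in Y$ satisfies $f_{\xi_i}(y)=\sigma_i$ for all $i\in[s]$.
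\end{lemma}

\begin{proof}
Let $Y$ consist of all functions $y:\{0,1\}^j\to\Sigma$ with $j\ge1$, and let $f_\xi(y)$ be the value of $y$ on the first $j$ terms of $\xi$.
For large $j$ the sequences $\xi_1,\dots,\xi_s$ have distinct initial segments of length $j$, and $y$ may be prescribed freely on these.
\end{proof}

We can now build the group.

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Let $\Sigma_n$ be the set of pairs $(\PP,\tau)$ in which $\PP$ is a partition of $[n]$ and $\tau$ is either a switch of $B_n$ or the identity.
Apply Lemma~\ref{lem:independent} to $\Sigma_n$ to obtain a set $Y_n$ and functions $f_{n,\xi}$.
Let $X$ be the disjoint union of copies $B_{n,y}$ of $B_n$, one for each $n\ge1$ and $y\in Y_n$.
We call these copies {\it blocks}.
The set $X$ is countably infinite.
Let $A\subset X$ be the union of the sides $0$ of all blocks.

Call a coloring $\phi:X\to\NN$ {\it mixed} if, for some $r$, its restriction to every block $B_{n,y}$ with $n\ge r$ is $r$-mixed.
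If this holds for $r$, then it holds for every larger integer.
We will construct a group $\Gamma$ that maps each block to itself and has two properties:
\begin{enumerate}
\item[(a)] no element of $\Gamma$ other than the identity maps $A$ onto $A$;
\item[(b)] every mixed coloring is preserved by some element of $\Gamma$ other than the identity.
\end{enumerate}

For a mixed coloring $\phi$ and $\xi\in\Xi$, define a permutation $g(\phi,\xi)$ of $X$ block by block.
On $B_{n,y}$, let $\psi$ be the restriction of $\phi$, and let $(\PP,\tau)=f_{n,\xi}(y)$.
There $g(\phi,\xi)$ acts as $\tau\,\mu(\psi,\PP)\,\tau$ if $\tau$ preserves $\psi$, and as $\mu(\psi,\PP)$ otherwise.
For every $\xi$, the permutation $g(\phi,\xi)$ is its own inverse and preserves $\phi$.

List the mixed colorings as $(\phi_\alpha)_{\alpha<\cc}$, allowing repetitions.
We recursively choose distinct $\xi_\alpha\in\Xi$ and set $g_\alpha=g(\phi_\alpha,\xi_\alpha)$, so that no word in the permutations $g_\alpha$ preserves $A$.
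At stage $\alpha$ it suffices to consider the words whose largest index is $\alpha$.
Such a word is specified by ordinals $\beta_1<\dots<\beta_{t-1}<\alpha$ and a word $w$ on $[t]$ that contains $t$.
Say that it {\it forbids} a sequence $\xi\in\Xi\setminus\{\xi_\beta:\beta<\alpha\}$ if
$$w\bigl(g_{\beta_1},\dots,g_{\beta_{t-1}},g(\phi_\alpha,\xi)\bigr)$$
preserves $A$.

We claim that each word forbids only finitely many sequences.
Choose $r$ that witnesses that all of $\phi_{\beta_1},\dots,\phi_{\beta_{t-1}},\phi_\alpha$ are mixed.
Take $n\ge r$ and $\PP_1,\dots,\PP_t$ from Lemma~\ref{lem:block}.
Suppose that $n^2$ distinct sequences are forbidden, and label them $\eta_\tau$, where $\tau$ runs over the switches of $B_n$.
By Lemma~\ref{lem:independent}, there is $y\in Y_n$ such that
$$f_{n,\xi_{\beta_i}}(y)=(\PP_i,\id)\ \text{ for all } i<t,
\qquad
f_{n,\eta_\tau}(y)=(\PP_t,\tau)\ \text{ for every switch }\tau.$$
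Let $\psi_1,\dots,\psi_t$ be the restrictions of $\phi_{\beta_1},\dots,\phi_{\beta_{t-1}},\phi_\alpha$ to $B_{n,y}$.
They are $r$-mixed, so Lemma~\ref{lem:block} supplies a switch $\tau$ that preserves $\psi_t$.
In the notation of that lemma, $g_{\beta_i}$ acts on $B_{n,y}$ as $\mu_i$, and $g(\phi_\alpha,\eta_\tau)$ acts there as $\tau\mu_t\tau$.
Thus, for $\xi=\eta_\tau$, the word maps a point of $A$ outside $A$.
So $\eta_\tau$ is not forbidden, a contradiction that proves the claim.

There are at most $\max\{|\alpha|,\aleph_0\}$ words to consider at stage $\alpha$.
By the claim, at most $\max\{|\alpha|,\aleph_0\}<\cc$ sequences are forbidden or already used.
We let $\xi_\alpha$ be any other sequence, and this completes the recursion.

Let $\Gamma$ be generated by the $g_\alpha$.
Each generator is its own inverse, so every element other than the identity is a word in the generators.
This gives (a).
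Since $g_\alpha$ is a word, as is $g_\alpha g_\beta$ for $\alpha\ne\beta$, the generators are nontrivial and distinct.
This gives (b) and $|\Gamma|=\cc$.
By (a), coloring $A$ with one color and $X\setminus A$ with another shows that $D(\Gamma)=2$.

It remains to choose the lists.
Fix a positive integer $k$, and let $S_0,\dots,S_{N-1}$ be the $k$-subsets of $[2k-1]$.
Let $L_k$ assign the list $S_{i\bmod N}$ to the points $(i,0)$ and $(i,1)$ of every block.
Put $r=2kN$.
Consider an $L_k$-coloring and one side of a block $B_{n,y}$ with $n\ge r$.
Each list occurs on this side at least $\FL{n/N}\ge n/(2N)$ times.
So every $k$-subset of $[2k-1]$ contains a color that is used at least $n/r$ times on this side.
It follows that at least $k$ of the $2k-1$ colors are used this often.
The same is true on the other side, and hence some color is used at least $n/r$ times on both.
Thus every $L_k$-coloring is mixed, and by (b) none is distinguishing.

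Therefore $D_\ell(\Gamma)>k$ for every finite $k$.
Infinite lists permit an injective coloring of the countable set $X$, so $D_\ell(\Gamma)=\aleph_0$.
\end{proof}

To pass to graphs we must add vertices that cut the automorphism group down to $\Gamma$ on $X$, and these vertices will be colored too.
We arrange that, with $k$ colors, all admissible colorings of the new vertices look alike.

We begin by encoding $\Gamma$ with path lengths, in the spirit of the standard constructions of graphs with a given group~\cite{Sab}.
Keep $\Gamma$, $X$, $A$, and $L_k$ from the last proof, and write $X=\{x_1,x_2,\dots\}$.
Form a graph $G_0$ from the disjoint union of $X$ and $\Gamma$ by joining $\gamma$ to $\gamma(x_i)$ with a path of length $2i$, for every $\gamma\in\Gamma$ and $i\ge1$.
The paths are internally disjoint.
Thus $G_0$ is a subdivision of the complete bipartite graph with parts $X$ and $\Gamma$.
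It is connected and bipartite, and it has $\cc$ vertices.
Each $h\in\Gamma$ determines an automorphism $\hat h$ of $G_0$ that sends $x\in X$ to $h(x)$ and $\gamma\in\Gamma$ to $h\gamma$.

\begin{lemma}\label{lem:G0}
Every automorphism of $G_0$ equals $\hat h$ for some $h\in\Gamma$.
In particular, only the trivial automorphism fixes the vertex $\id\in\Gamma$.
\end{lemma}

\begin{proof}
Vertices in $X$ have degree $\cc$, vertices in $\Gamma$ have degree $\aleph_0$, and all others have degree $2$.
So an automorphism $f$ preserves $X$ and $\Gamma$, and it is determined by its action on them.
It maps the subdivided edge of length $2i$ at $\gamma$ to the subdivided edge of length $2i$ at $f(\gamma)$.
Hence $f(\gamma(x_i))=f(\gamma)(x_i)$ for all $\gamma$ and $i$.
Taking $\gamma=\id$ shows that $f$ acts on $X$ as the element $h=f(\id)$ of $\Gamma$.
The same equation then gives $f(\gamma)=h\gamma$ for all $\gamma$.
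\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We modify $G_0$ in two ways.
Both modifications keep the graph connected, bipartite, and of order $\cc$.

{\bf Vertex colorings.}
Replace each vertex $v$ of $G_0$ outside $X$ by an independent set $T_v$ of size $k$, and let $T_x=\{x\}$ for $x\in X$.
Join all of $T_u$ to all of $T_v$ whenever $uv$ is an edge of $G_0$, and call the result $G$.
Since $G_0$ has minimum degree $2$ and no $4$-cycle, its vertices have distinct neighborhoods.
So two vertices of $G$ have the same neighborhood exactly when they lie in the same set $T_v$.
By Lemma~\ref{lem:G0}, the automorphisms of $G$ are precisely the bijections that, for some $h\in\Gamma$, map every $T_v$ onto $T_{\hat h(v)}$.
We say that such an automorphism {\it lies over} $h$.

A distinguishing coloring must be injective on each $T_v$, so $D(G)\ge k$.
Color each $T_v$ with $v\notin X$ bijectively with $[k]$, color $A$ with $1$, and color $X\setminus A$ with $2$.
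By (a), a color-preserving automorphism lies over the identity, and it then fixes each $T_v$ pointwise.
Hence $D(G)=k$.

Next give $X$ the lists $L_k$, and give every other vertex the list $[k]$.
Suppose that $\phi$ is a distinguishing coloring from these lists.
Each $T_v$ with $v\notin X$ then contains every color of $[k]$ exactly once.
Some $h\ne\id$ in $\Gamma$ preserves the restriction of $\phi$ to $X$.
Sending each vertex of $T_v$ to the vertex of the same color in $T_{\hat h(v)}$ gives a nontrivial automorphism that preserves $\phi$.
This contradiction shows that $D_\ell(G)>k$.

For lists of size $k+1$ we mark one vertex, as in~\cite{LWZ}.
Color a vertex of $T_{\id}$ from its list, and delete that color from all other lists.
At least $k$ colors remain in each list, so we can complete the coloring greedily to one that is injective on each $T_v$.
A color-preserving automorphism fixes the marked vertex, so it lies over the identity and is trivial.
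Thus $D_\ell(G)=k+1$.

{\bf Edge colorings.}
Replace each edge of $G_0$ by a {\it bundle} of $k^2$ internally disjoint paths of length $2$ with the same ends.
Attach a pendant edge $e_x$ at each $x\in X$, and call the result $H$.
The vertices of $G_0$ are exactly the vertices of $H$ with degree greater than $2$.
So the automorphisms of $H$ are obtained by choosing $h\in\Gamma$, applying $\hat h$ to the vertices of $G_0$, sending each $e_x$ to $e_{h(x)}$, and mapping the paths of each bundle to those of its image by an arbitrary bijection.

Orient each subdivided edge of $G_0$ from $\Gamma$ toward $X$.
Every $\hat h$ respects this orientation.
The {\it pattern} of a path in a bundle is the ordered pair of the colors on its edges.
In a distinguishing edge coloring the $k^2$ paths of a bundle have distinct patterns, so $D'(H)\ge k$.
Conversely, use every pattern in $[k]^2$ once in each bundle, and color $e_x$ with $1$ or $2$ according to whether $x\in A$.
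By (a), this coloring is distinguishing, so $D'(H)=k$.

Now give $e_x$ the list $L_k(x)$, and give every other edge the list $[k]$.
A distinguishing coloring from these lists would use every pattern exactly once in every bundle.
Some $h\ne\id$ preserves the colors of the pendant edges, and matching paths with equal patterns extends $\hat h$ to a color-preserving automorphism.
Hence $D'_\ell(H)>k$.

Given lists of size $k+1$, color one edge at the vertex $\id$, and delete its color from all other lists.
Every path of a bundle that avoids this edge still has at least $k^2$ available patterns.
So we can greedily make the patterns within each bundle distinct.
A color-preserving automorphism fixes the marked edge, and therefore fixes its end $\id$ of infinite degree.
It then fixes every vertex of $G_0$ and every path of every bundle, so it is trivial.
Thus $D'_\ell(H)=k+1$.
\end{proof}

These graphs are uncountable.
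We close this section by showing that another consequence of Theorem~\ref{thm:LWZ} fails already for countable graphs.
An automorphism is {\it small} if it maps some vertex to a neighbor~\cite{KPW}.
Define $D_s$ and $D_{\ell,s}$ like $D$ and $D_\ell$, but require only that no small automorphism preserve the coloring.
Conjugates of small automorphisms are small, so $D_s=D_{\ell,s}$ for finite graphs~\cite{LWZ}.

\begin{theorem}\label{thm:small}
For every integer $k\ge2$ there is a countable connected graph $J$ with $D_s(J)=k<D_{\ell,s}(J)$.
\end{theorem}

\begin{proof}
Let $P$ be the set of positive integers, and let $\mathcal U$ be the countable family of sets $U\subset\ZZ$ for which $U\triangle P$ is finite.
Define a graph $J_0$ on $\ZZ\cup\mathcal U\cup\{p_0,p_1\}$ as follows.
Join $p_0$ to $p_1$.
Join each $U\in\mathcal U$ to its elements and to $p_j$, where $j\equiv|U\triangle P|\pmod 2$.
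Obtain $J$ by replacing each vertex outside $\ZZ$ by a clique of size $k$, with complete joins in place of edges.
These cliques and the singletons of $\ZZ$ are the classes of vertices with equal closed neighborhoods.
So an automorphism of $J$ induces one of $J_0$ that preserves $\ZZ$, and hence also $\mathcal U$ and $\{p_0,p_1\}$.

A transposition within one of the cliques is a small automorphism, so $D_s(J)\ge k$.
Color each clique bijectively with $[k]$, the positive integers with $1$, and the other integers with $2$.
A color-preserving automorphism maps the clique of $P\in\mathcal U$ to itself, and therefore does the same to the cliques of $p_0$ and $p_1$.
Since $\ZZ$ and $\mathcal U$ are independent in $J_0$, it could map a vertex to a neighbor only within a clique, which the coloring prevents.
Thus $D_s(J)=k$.

Now give the cliques the list $[k]$, and give $i\in\ZZ$ the list $S_{i\bmod N}$ from the proof of Theorem~\ref{thm:group}.
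Consider a coloring from these lists, which we may assume is injective on each clique.
At least $k$ of the $2k-1$ colors occur infinitely often on the positive integers, and the same holds for the negative integers.
So some color class $C\subset\ZZ$ is unbounded in both directions.
Let $h$ send each element of $C$ to the next larger one and fix all other integers.
Then $h(P)$ is $P$ with one point removed, so $h$ permutes $\mathcal U$ and changes the parity of each $|U\triangle P|$.
Hence $h$ extends to an automorphism of $J_0$ that exchanges $p_0$ and $p_1$.
Matching equal colors in corresponding cliques gives a small automorphism of $J$ that preserves the coloring.
\end{proof}

\section{Open Questions}

Theorems~\ref{thm:LWZ} and~\ref{thm:main} do not settle Question~\ref{q:FFG} for countable graphs.
Our construction needs a vertex for each of the $\cc$ elements of $\Gamma$, and Theorem~\ref{thm:small} concerns only small automorphisms.

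\begin{question}
Does $D_\ell(G)=D(G)$ hold for every countable graph, or at least for every connected locally finite graph?
\end{question}

By Theorem~\ref{thm:small}, a proof for all countable graphs cannot proceed by extending the conclusion of Theorem~\ref{thm:LWZ} about stabilizers.

The gap is infinite for the group $\Gamma$ but equals one for our graphs, because one spare color is enough to mark a new vertex.
We do not know whether this loss is unavoidable.

\begin{question}
Does every graph satisfy $D_\ell(G)\le D(G)+1$?
Is $D_\ell(G)$ at least finite whenever $D(G)$ is?
\end{question}

\appendix
\section{An inequality concerning multinomial coefficients}\label{sec:App}

This appendix contains the proof of Theorem~\ref{thm:multi}.
Given lists $L(1),\dots,L(n)$ and nonnegative integers $\alpha=(\alpha_a)$, let $N(L,\alpha)$ be the number of $L$-colorings of $[n]$ that use each color $a$ exactly $\alpha_a$ times.
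This is the coefficient of $\prod_a z_a^{\alpha_a}$ in the theorem.

For $q=1$ the following lemma is Br\`egman's inequality for permanents~\cite{Bre}.
The proof adapts the random ordering argument of Radhakrishnan~\cite{Rad}.

\begin{lemma}\label{lem:bregman}
Let $q$ be a positive integer, and let $|L(v)|=k_v\ge1$ for $v\in[n]$.
If $\alpha_a\le q$ for every color $a$, then
$$N(L,\alpha)\le\prod_{v=1}^n M(k_vq,k_v)^{1/(k_vq)}.$$
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of colorings being counted, and assume that it is nonempty.
Fix distinct numbers $t_1,\dots,t_n\in(0,1)$, and color the points $v\in[n]$ at random in decreasing order of $t_v$, as follows.
When $v$ is reached, let $R_a(v)$ be the fraction of the $\alpha_a$ copies of color $a$ that are still unused, with $R_a(v)=0$ if $\alpha_a=0$.
Give $v$ the color $a\in L(v)$ with probability proportional to $R_a(v)$, and stop if all these numbers vanish.
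A coloring $\phi\in\mathcal C$ is produced with probability
$$p(\phi)=\prod_{v=1}^n\frac{R_{\phi(v)}(v)}{\sum_{b\in L(v)}R_b(v)}>0,$$
where $\alpha_bR_b(v)$ is the number of points $u$ with $\phi(u)=b$ and $t_u\le t_v$.
Since $\sum_{\phi\in\mathcal C} p(\phi)\le1$, Jensen's inequality shows that $\log|\mathcal C|$ is at most the average of $\log(1/p(\phi))$ over $\mathcal C$.
Now let the $t_v$ be independent and uniform on $(0,1)$.
Taking expectations over them gives
\begin{equation}\label{eq:entropy}
\log|\mathcal C|\le\frac1{|\mathcal C|}\sum_{\phi\in\mathcal C}\sum_{v=1}^n\EE\log\frac{\sum_{b\in L(v)}R_b(v)}{R_{\phi(v)}(v)}.
\end{equation}

Fix $\phi$ and $v$, write $k=k_v$, and rename the colors so that $L(v)=[k]$ and $\phi(v)=1$.
Given $t_v=t$, the variables $\alpha_bR_b(v)$ are independent.
They have distribution $\mathrm{Bin}(\alpha_b,t)$ for $b\ge2$, and distribution $1+\mathrm{Bin}(\alpha_1-1,t)$ for $b=1$.
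Moreover,
$$\Pr\bigl(1+\mathrm{Bin}(\alpha_1-1,t)=j\bigr)=\frac{j}{\alpha_1t}\Pr\bigl(\mathrm{Bin}(\alpha_1,t)=j\bigr).$$
For each $b\in[k]$ take $q$ Bernoulli variables with mean $t$, all independent.
Let $Z_b$ be the mean of the first $\alpha_b$ of them, with $Z_b=0$ if $\alpha_b=0$, and let $Z'_b$ be the mean of all $q$.
The term of~\eqref{eq:entropy} for $\phi$ and $v$ then equals
$$I(\alpha_1,\dots,\alpha_k)=\int_0^1\frac1t\,\EE\,F(Z_1,Z_2+\dots+Z_k)\,dt,$$
where $F(x,y)=x\log(1+y/x)$ and $F(0,y)=0$.

The function $F$ is nondecreasing in $y$.
It is also concave on $[0,\infty)^2$, being the perspective of the concave function $\log(1+y)$.
By symmetry, the conditional expectation of $Z_b$ given $Z'_1,\dots,Z'_k$ is $Z'_b$ when $\alpha_b\ge1$, which includes the case $b=1$.
When $\alpha_b=0$ it is $0\le Z'_b$.
Jensen's inequality therefore gives
$$\EE\,F(Z_1,Z_2+\dots+Z_k)\le\EE\,F(Z'_1,Z'_2+\dots+Z'_k),$$
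so $I(\alpha_1,\dots,\alpha_k)\le I(q,\dots,q)$.

To evaluate $I(q,\dots,q)$, return to the term of~\eqref{eq:entropy} in the case that all $k$ colors of $L(v)$ are used $q$ times.
There $q\sum_{b\in L(v)}R_b(v)$ is the rank of $t_v$ among $kq$ values, so it is uniform on $[kq]$.
Similarly, $qR_1(v)$ is uniform on $[q]$.
Hence
$$I(q,\dots,q)=\frac{\log (kq)!}{kq}-\frac{\log q!}{q}=\frac{\log M(kq,k)}{kq}.$$
Substituting this bound into~\eqref{eq:entropy} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
We use induction on $n$ and the identity
\begin{equation}\label{eq:product}
M(n,k)=\prod_{j=1}^n\frac{j}{\CL{j/k}}.
\end{equation}
If $n\le k$, then $N(L,\alpha)\le n!=M(n,k)$.
Otherwise choose $q\ge1$ with $kq<n\le k(q+1)$.

{\bf Case 1:} Some color $a$ has $\alpha_a\ge q+1$.
Count the pairs $(\phi,v)$ in which $\phi$ is counted by $N(L,\alpha)$ and $\phi(v)=a$.
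By the induction hypothesis, each $v$ lies in at most $M(n-1,k)$ pairs.
Thus
$$N(L,\alpha)\le\frac{n}{q+1}\,M(n-1,k)=M(n,k).$$

{\bf Case 2:} Every color $a$ has $\alpha_a\le q$.
By Lemma~\ref{lem:bregman}, $N(L,\alpha)\le\rho^n$, where $\rho=M(kq,k)^{1/(kq)}$.
Apply the inequality of arithmetic and geometric means to~\eqref{eq:product}, and use $\sum_{i=1}^q1/i\ge 2q/(q+1)$, which follows from the Cauchy--Schwarz inequality.
This gives
$$\rho\le\frac1{kq}\sum_{j=1}^{kq}\frac{j}{\CL{j/k}}
=k-\frac{k-1}{2q}\sum_{i=1}^q\frac1i
\le k-\frac{k-1}{q+1}=\frac{kq+1}{q+1}.$$
Using~\eqref{eq:product} once more, we conclude that
\begin{equation*}
M(n,k)=\rho^{kq}\prod_{j=kq+1}^n\frac{j}{q+1}\ge\rho^n\ge N(L,\alpha).\qedhere
\end{equation*}
\end{proof}

\end{document}
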